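# Normal intermediate subfactors beyond depth two: a sharp three-halves theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teruya proved that an intermediate subfactor $K$ of an irreducible depth 2 inclusion $N\subset M$ is normal if and only if $N\subset K$ and $K\subset M$ have depth 2. We attach to an inclusion a doubling constant $\kappa\ge1$, equal to $1$ exactly in depth 2. We extend Teruya's theorem, and his modular lattice theorem, to the optimal range $\kappa<3/2$. This range contains every inclusion with $\dim(N'\cap M_1)>\frac34[M:N]$, and we show that all inclusions in it have depth at most 3. In depth 2 we obtain a sharp stability theorem: an intermediate Jones projection at relative $L^2$-distance less than $1/2$ from the center is central.

## 1. Introduction

Throughout, $N\subset M$ is an irreducible finite index inclusion of II$_1$ factors, with Jones tower $N\subset M\subset M_1\subset M_2$. An intermediate subfactor $K$ has a Jones projection $e_K\in N'\cap M_1$, with Fourier transform $\mathcal F(e_K)\in M'\cap M_2$. Following Teruya [T], $K$ is **normal** if these two elements are central in $N'\cap M_1$ and $M'\cap M_2$ respectively. We count a trivial inclusion as having depth 2.

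### Known results

Teruya proved the following for $N\subset M$ of depth 2.

* $K$ is normal if and only if $N\subset K$ and $K\subset M$ have depth 2 [T, Theorem 4.7]. The "if" direction needs no assumption on the depth of $N\subset M$ [T, Theorem 3.10].
* The normal intermediate subfactors form a modular lattice [T, Theorem 4.10 and Corollary 4.11].

Izumi, Longo and Popa [ILP] identified the intermediate subfactors in this setting with coideal subalgebras of Kac algebras. Nikshych and Vainerman [NV] extended that correspondence to quantum groupoids. For finite-dimensional Hopf algebras, Boltje and Külshammer [BK] proved that a Hopf subalgebra has depth 2 exactly when it is normal, and Natale [Na] proved a Jordan–Hölder theorem. On the combinatorial side, Jiang, Liu and Wu [JLW] proved sum set estimates and an exact inverse sum set theorem for subfactors.

To my knowledge, Teruya's equivalence has not been extended to a larger class of irreducible inclusions, and no stable version of it is known. We obtain both, with optimal constants.

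### New results

Decompose ${}_NL^2(M)_N=\bigoplus_{X\in S}m_XX$ into inequivalent irreducibles, with $m_X\geq 1$. Let $d$ be the statistical dimension, so that $[M:N]=\sum m_Xd(X)$. Define

$$
\kappa(N\subset M)=\frac{\sum_{X\in S}d(X)^2}{[M:N]},\qquad
p(N\subset M)=\frac{\sum_{X\in S}m_X^2}{[M:N]}=\frac{\dim (N'\cap M_1)}{[M:N]} .
$$

Both are determined by the index and the tracial algebra $N'\cap M_1$. We have $p\le1\le\kappa$, and either equality is equivalent to depth 2 (see §4). We say that an inclusion has **depth at most 3** if *both* of its principal graphs do.

**Theorem 1.** *Suppose $\kappa(N\subset M)<3/2$. For an intermediate subfactor $K$, the following are equivalent.*

1. *$K$ is normal.*
2. *$N\subset K$ and $K\subset M$ have depth at most 3.*
3. *$\kappa(N\subset K)<3/2$ and $\kappa(K\subset M)<3/2$.*
4. *$\kappa(N\subset K)\,\kappa(K\subset M)\le\kappa(N\subset M)$.*

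*The hypothesis holds whenever $p(N\subset M)>3/4$. In that case the conditions are also equivalent to each of the following.*

5. *$p(N\subset K)>3/4$ and $p(K\subset M)>3/4$.*
6. *$p(N\subset K)\,p(K\subset M)\ge p(N\subset M)$.*

*Moreover, whenever $\kappa(N\subset M)<3/2$, the normal intermediate subfactors form a modular sublattice of the lattice of all intermediate subfactors.*

Teruya's main theorem is the case $\kappa(N\subset M)=1$ of (1)⇔(4). We also show that each of (2), (3), (5) implies normality with no hypothesis on $\kappa(N\subset M)$, which strengthens [T, Theorem 3.10].

Theorem 1 does not assume finite depth. That is a consequence of the next result, which is the main step.

**Theorem 2.** *Write $\kappa=\kappa(N\subset M)$ and $p=p(N\subset M)$.*

*(a) If $\kappa<3/2$, then $N\subset M$ has depth at most 3.*

*(b) If $p>1/2$, then $\kappa\le p/(2p-1)$. In particular, $\dim(N'\cap M_1)>\frac34[M:N]$ forces $\kappa<3/2$ and depth at most 3.*

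*(c) If $p=3/4$ and $N\subset M$ does not have depth at most 3, then there is an intermediate subfactor $Q$ such that $[M:Q]=2$ and $N\subset Q$ has depth 2.*

The last result strengthens Teruya's theorem in its original setting. For a nonzero element $x$ of $N'\cap M_1$ or $M'\cap M_2$, put $\Delta(x)=\min_z\|x-z\|_2/\|x\|_2$, where $z$ ranges over the center of that algebra.

**Theorem 3.** *Let $N\subset M$ have depth 2, and let $K$ be any intermediate subfactor. Then*

$$
\Delta(e_K)^2=1-p(N\subset K),\qquad \Delta(\mathcal F(e_K))^2=1-p(K\subset M).
$$

*Each of $\Delta(e_K)$ and $\Delta(\mathcal F(e_K))$ is either $0$ or at least $1/2$. Thus, if both are less than $1/2$, then $K$ is normal and $N\subset K$ and $K\subset M$ have depth 2.*

The constants $3/2$, $3/4$ and $1/2$ are optimal (§7).

Theorem 2(a) is a subfactor analogue of Freiman's $3/2$ theorem for subsets of groups [F] (see also [Ta]), and its proof follows the classical pigeonhole argument. What makes that argument available is the coupling in Lemma 4, a probabilistic form of the unitarity and tetrahedral symmetry of $6j$-symbols (Ocneanu's biunitarity; see [EK]).

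## 2. Conventions and standard facts

We use the calculus of finite index bimodules [B, EK, LR]. Write $UV$ for the relative tensor product, $\bar U$ for the conjugate, and $\langle U,V\rangle=\dim\operatorname{Hom}(U,V)$. Frobenius reciprocity says

$$\langle UV,W\rangle=\langle U,W\bar V\rangle=\langle V,\bar UW\rangle .$$

The dimension $d$ is additive, multiplicative and invariant under conjugation.

Standard solutions of the conjugate equations give positive traces $\operatorname{Tr}$ with $\operatorname{Tr}(1_U)=d(U)$. These are preserved by partial traces. The Frobenius reciprocity isomorphisms are unitary for the norms $\|f\|^2=\operatorname{Tr}(f^*f)$.

Let $\operatorname{Irr}(P,Q)$ denote the classes of irreducible $P$–$Q$ bimodules, and let $\operatorname{supp}U$ be the set of irreducible constituents of $U$. For finite sets $E,F$ of irreducibles, put

$$
w(E)=\sum_{X\in E}d(X)^2,\qquad w(U)=w(\operatorname{supp}U),\qquad EF=\bigcup_{X\in E,\,Y\in F}\operatorname{supp}(XY).
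$$

Call $E$ **closed** if it contains $1$, is invariant under conjugation, and satisfies $EE\subset E$.

For any $\rho\in\operatorname{Irr}(N,M)$ and $X\in \operatorname{Irr}(N,N)$, put

$$
S_\rho=\operatorname{supp}(\rho\bar\rho),\qquad
t_\rho(X)=\frac{\langle X,\rho\bar\rho\rangle}{d(X)},\qquad
\mu_\rho(X)=\frac{\langle X,\rho\bar\rho\rangle\, d(X)}{d(\rho)^2}.
$$

Then $\mu_\rho$ is a probability measure on $S_\rho$. Define

$$
\kappa(\rho)=\frac{w(S_\rho)}{d(\rho)^2}=\int t_\rho^{-1}\,d\mu_\rho,\qquad
p(\rho)=\frac{\langle\rho\bar\rho,\rho\bar\rho\rangle}{d(\rho)^2}=\int t_\rho\,d\mu_\rho. \tag{2.1}
$$

Frobenius reciprocity gives $p(\rho)=p(\bar\rho)$.

For $\rho={}_NL^2(M)_M$, these are the invariants of §1. In this case we use the following standard facts.

* We have $d(\rho)^2=[M:N]$ and $N'\cap M_1=\operatorname{End}(\rho\bar\rho)$. Since irreducible inclusions are extremal, the trace of $M_1$ restricts to $\operatorname{Tr}/[M:N]$.
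* Depth 2 means that $\rho\bar\rho\rho$ is a multiple of $\rho$. Depth at most 3 means that $S_\rho$ and $S_{\bar\rho}$ are closed.
* We have ${}_ML^2(M_1)_M=\bar\rho\rho$. So the dual inclusion $M\subset M_1$ has invariants $\kappa(\bar\rho)$ and $p(\rho)$. Its two principal graphs are those of $N\subset M$, interchanged.
* The map $K\mapsto K_1=\langle M,e_K\rangle$ is an order-reversing bijection onto the intermediate subfactors of $M\subset M_1$. The element $\mathcal F(e_K)$ is a nonzero multiple of $e_{K_1}$, and $K$ is normal if and only if $K_1$ is [T, §2.1, Lemmas 3.2 and 4.9].

Finally, a closed set $C\subset\operatorname{Irr}(N,N)$ determines an intermediate subfactor $M_C$, for which $L^2(M_C)$ is the sum of the isotypic components of $L^2(M)$ indexed by $C$.

To see this, let $e\in Z(N'\cap M_1)$ be the projection onto that sum. It maps $M$ into $M$ by the normal map $x\mapsto[M:N]E_M(exe_N)$. Hence $M_C=M\cap eL^2(M)$ is ultraweakly closed and is dense in $eL^2(M)$. It contains $N$ and is self-adjoint, because $1\in C=\bar C$. It is an algebra, because $CC\subset C$ and multiplication extends to a bounded bimodule map

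$$m:L^2(M)\otimes_NL^2(M)\to L^2(M).$$

## 3. A coupling lemma

Fix a II$_1$ factor $T$. For $X\in\operatorname{Irr}(P_1,P_2)$, define a measure on $\operatorname{Irr}(P_1,T)\times\operatorname{Irr}(P_2,T)$ by

$$
\nu_X(a,b)=\frac{d(a)d(b)}{d(X)}\langle a,Xb\rangle .
$$

Taking dimensions of $Xb$ and $\bar Xa$ gives

$$
\sum_a\nu_X(a,b)=d(b)^2,\qquad \sum_b\nu_X(a,b)=d(a)^2. \tag{3.1}
$$

Summing over $b\in\operatorname{supp}U$ shows that $w(U)\le w(XU)$. Passing to constituents and conjugates, we obtain

$$
w(U)\le w(VU),\qquad w(U)\le w(UV) \tag{3.2}
$$

for all nonzero $V$ for which the product is defined.

**Lemma 4.** *Let $X\in\operatorname{Irr}(P_1,P_2)$, $Y\in\operatorname{Irr}(P_2,P_3)$ and $Z\in\operatorname{supp}(XY)$. There is a nonnegative measure $\nu(a,b,c)$ on $\prod_{i=1}^3\operatorname{Irr}(P_i,T)$ such that*

$$
\sum_c\nu=\nu_X(a,b),\qquad \sum_a\nu=\nu_Y(b,c),\qquad \sum_b\nu=\nu_Z(a,c).
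$$

*Proof.* Choose an isometry $v:Z\to XY$. For irreducible $a$, let $O(a,U)$ be a maximal family of isometries $a\to U$ with orthogonal ranges. Set

$$
\nu(a,b,c)=\frac{d(c)}{d(Z)}\sum_{u\in O(a,Xb)}\ \sum_{s\in O(b,Yc)}
\big\|(v^*\otimes1_c)(1_X\otimes s)u\big\|^2 .
$$

*Sum over $b$.* As $b,u,s$ vary, the range projections of the isometries $(1_X\otimes s)u$ add up to the $a$-isotypic projection $z_a$ of $XYc$. Hence

$$
\sum_b\nu=\frac{d(c)}{d(Z)}\operatorname{Tr}\big((vv^*\otimes1_c)z_a\big)=\frac{d(c)}{d(Z)}\,d(a)\langle a,Zc\rangle=\nu_Z(a,c).
$$

*Sum over $a$.* We have $\sum_{a,u}uu^*=1_{Xb}$. The partial trace of $vv^*$ over $X$ is an endomorphism of the irreducible $Y$ with trace $d(Z)$, so it equals $\frac{d(Z)}{d(Y)}1_Y$. Therefore

$$
\sum_a\nu=\frac{d(c)}{d(Z)}\sum_s\operatorname{Tr}\big((vv^*\otimes1_c)(1_X\otimes ss^*)\big)
=\frac{d(c)}{d(Y)}\,d(b)\langle b,Yc\rangle=\nu_Y(b,c).
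$$

*Sum over $c$.* Let $r:1\to Y\bar Y$ be the standard coevaluation. Write $s=(1_Y\otimes s')(r\otimes1_b)$ with $s':\bar Yb\to c$. By unitarity of Frobenius reciprocity, the maps $\sqrt{d(c)/d(b)}\,(s')^*$ form a maximal family of isometries $c\to\bar Yb$ with orthogonal ranges. Thus

$$
\sum_c\sum_s d(c)\,(s')^*s'=d(b)\,1_{\bar Yb}.
$$

Let $g=(v^*\otimes1_{\bar Y})(1_X\otimes r):X\to Z\bar Y$ be the Frobenius transform of $v^*$. Since $\|g\|^2=d(Z)$ and $X$ is irreducible, $g^*g=\frac{d(Z)}{d(X)}1_X$. Also

$$(v^*\otimes1_c)(1_X\otimes s)=(1_Z\otimes s')(g\otimes1_b).$$

Consequently

$$
\sum_c\nu=\frac{d(b)}{d(Z)}\sum_u\|(g\otimes1_b)u\|^2=\frac{d(b)}{d(X)}\,d(a)\langle a,Xb\rangle=\nu_X(a,b).\qquad\blacksquare
$$

The lemma applies to each constituent $Z$ separately. This gives the following pointwise inequalities.

**Proposition 5.** *Let $\rho\in\operatorname{Irr}(N,M)$ and $t=t_\rho$. Then $0\le t\le1$ and $t(\bar X)=t(X)$. Moreover:*

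*(a) $t(Z)\ge t(X)+t(Y)-1$ for all $X,Y\in\operatorname{Irr}(N,N)$ and $Z\in\operatorname{supp}(XY)$.*

*(b) $t(Z)\ge2-\kappa(\bar\rho)$ for all $Z\in S_\rho$.*

*(c) $t(Z)\ge2p(\rho)-1$ for all $Z\in S_\rho$.*

*Proof.* Put $\delta=d(\rho)$. We have $\nu_X(\rho,\rho)=\delta^2t(X)$, so $t\le1$ by (3.1). The symmetry holds because $\rho\bar\rho$ is self-conjugate.

(a) Apply Lemma 4 with $T=M$. The set $\{b=\rho\}$ has mass $\delta^2$. Its subsets $\{a=b=\rho\}$ and $\{b=c=\rho\}$ have masses $\delta^2t(X)$ and $\delta^2t(Y)$. Their intersection lies in $\{a=c=\rho\}$, which has mass $\delta^2t(Z)$. Inclusion–exclusion gives (a).

(b) Apply Lemma 4 with $X=\rho$, $Y=\bar\rho$ and $T=M$. The sets $\{a=\rho\}$ and $\{c=\rho\}$ each have mass $\delta^2$, and their intersection has mass $\delta^2t(Z)$. Both $\nu_\rho(\rho,b)$ and $\nu_{\bar\rho}(b,\rho)$ vanish unless $b\in S_{\bar\rho}$. So, up to null sets, the two sets lie in $\{b\in S_{\bar\rho}\}$, which has mass $\delta^2\kappa(\bar\rho)$. Inclusion–exclusion gives (b).

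(c) Apply Lemma 4 with $X=\rho$, $Y=\bar\rho$ and now $T=N$. Put $\pi(a,c)=\delta^{-2}\nu(a,\bar\rho,c)$. Its marginals are

$$\delta^{-2}\nu_\rho(a,\bar\rho)=\mu_\rho(a),\qquad \delta^{-2}\nu_{\bar\rho}(\bar\rho,c)=\mu_\rho(c).$$

If $\pi(a,c)>0$, then $\nu_Z(a,c)>0$, so $Z\in\operatorname{supp}(a\bar c)$. By (a), $t(Z)\ge t(a)+t(c)-1$. Integrate against the probability measure $\pi$ and use (2.1). $\blacksquare$

## 4. Proof of Theorem 2

Let $\rho$ be any irreducible bimodule, and put $\delta=d(\rho)$. Since $t_\rho\le1$, (2.1) gives $p(\rho)\le1\le\kappa(\rho)$. Either equality means that $t_\rho=1$ on $S_\rho$. Since $\langle\rho\bar\rho\rho,\rho\rangle=p(\rho)\delta^2$, comparing dimensions shows that this happens exactly when $\rho\bar\rho\rho$ is a multiple of $\rho$.

We prove (a) and (b) in this generality.

**(a)** Assume $\kappa(\rho)<3/2$. Proposition 5(b), applied to $\bar\rho$, gives $t_{\bar\rho}>1/2$ on $S_{\bar\rho}$. By Proposition 5(a), $t_{\bar\rho}>0$ on $S_{\bar\rho}S_{\bar\rho}$, so $S_{\bar\rho}$ is closed. By (2.1), $\kappa(\bar\rho)<2$.

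Let $\Omega=\operatorname{supp}(\rho\bar\rho\rho)$. By (3.2),

$$w(\Omega)\le w(\bar\rho\rho\bar\rho\rho)=w(S_{\bar\rho})<2\delta^2 .$$

Take $X\in S_\rho S_\rho$. The supports of $X\rho$ and $\bar X\rho$ lie in $\operatorname{supp}(\rho(\bar\rho\rho)^2)$, which equals $\Omega$ because $S_{\bar\rho}$ is closed. Hence $\{\rho\}\times\Omega$ and $\Omega\times\{\rho\}$ each have $\nu_X$-mass $\delta^2$.

Both sets lie in $\Omega\times\Omega$, whose mass is at most $w(\Omega)<2\delta^2$. Therefore $\nu_X(\rho,\rho)>0$, that is, $X\in S_\rho$. So $S_\rho$ is closed as well.

**(b)** Write $t=t_\rho$ and $\theta=2p-1>0$. By Proposition 5(c), $(1-t)(t-\theta)\ge0$ on $S_\rho$. Equivalently,

$$
\theta/t\le1+\theta-t. \tag{4.1}
$$

Integrating against $\mu_\rho$ gives $\theta\kappa\le1+\theta-p=p$.

**(c)** Take $\rho={}_NL^2(M)_M$. Parts (a) and (b) give $\kappa=3/2$. So equality holds in (4.1), with $\theta=1/2$, at every point of $S_\rho$. Thus $t$ takes only the values $1/2$ and $1$ there.

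The set $C=\{X:t(X)=1\}$ is closed by Proposition 5(a), and $\mu_\rho(C)=1/2$ because $p=3/4$. Put $Q=M_C$. Then $[Q:N]=\frac12[M:N]$. Each constituent of $L^2(Q)$ has multiplicity equal to its dimension, so $N\subset Q$ has depth 2. $\blacksquare$

We record two consequences. If $S_{\bar\rho}$ is closed, (3.2) gives $w(\rho\bar\rho)\le w(\bar\rho\rho\bar\rho\rho)=w(\bar\rho\rho)$. By symmetry,

$$
S_\rho\text{ and }S_{\bar\rho}\text{ closed}\ \Longrightarrow\ \kappa(\rho)=\kappa(\bar\rho). \tag{4.2}
$$

Combining this with part (a) and Proposition 5(b),

$$
\kappa(\rho)<3/2\ \Longrightarrow\ t_\rho>1/2\text{ on }S_\rho. \tag{4.3}
$$

## 5. Normality

Let $N\subset K\subset M$, and put

$$\alpha={}_NL^2(K)_K,\quad \beta={}_KL^2(M)_M,\quad \rho=\alpha\beta,\quad A=\bar\alpha\alpha,\quad B=\beta\bar\beta .$$

Since $\langle A,B\rangle=\langle\rho,\rho\rangle=1$,

$$
S_{\bar\alpha}\cap S_\beta=\{1\}. \tag{5.1}
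$$

The projection $e_K$ is central exactly when $L^2(K)=\alpha\bar\alpha$ is a sum of full isotypic components of $\rho\bar\rho$. As in [T, Proposition 3.9], this means $\langle\alpha\bar\alpha,\rho\bar\rho\rangle=\langle\alpha\bar\alpha,\alpha\bar\alpha\rangle$. By Frobenius reciprocity it is equivalent to $\langle A^2,B\rangle=\langle A^2,1\rangle$. Thus

$$
e_K\text{ is central}\iff S_{\bar\alpha}S_{\bar\alpha}\cap S_\beta=\{1\}. \tag{5.2}
$$

**Proposition 6.** *The following hold with no assumption on $\kappa(N\subset M)$.*

*(a) If $N\subset K$ has depth at most 3, then $e_K$ is central. If $K\subset M$ has depth at most 3, then $\mathcal F(e_K)$ is central.*

*(b) If $e_K$ is central, then $\kappa(\bar\alpha)\le\kappa(\bar\rho)$.*

*(c) If $N\subset K$ and $K\subset M$ have depth at most 3, then $p(\rho)\le p(\alpha)p(\beta)$. If $N\subset M$ also has depth at most 3, then $\kappa(\alpha)\kappa(\beta)\le\kappa(\rho)$.*

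*Proof.* (a) If $S_{\bar\alpha}$ is closed, then (5.1) gives the condition in (5.2). For the second statement, apply the first to $M\subset K_1\subset M_1$.

(b) For $X,Y\in S_{\bar\alpha}$, (5.2) gives

$$\langle X\beta,Y\beta\rangle=\langle\bar YX,B\rangle=\langle\bar YX,1\rangle=\delta_{X,Y}.$$

So the bimodules $X\beta$ are irreducible and pairwise inequivalent. By (3.2),

$$w(A)\,d(\beta)^2=w(A\beta)\le w(\bar\beta A\beta)=w(\bar\rho\rho).$$

Divide by $d(\alpha)^2d(\beta)^2$.

(c) Frobenius reciprocity gives

$$
\langle\rho\bar\rho,\rho\bar\rho\rangle=\langle AB,BA\rangle. \tag{5.3}
$$

Since $BA=\overline{AB}$, the Cauchy–Schwarz inequality bounds this by $\langle AB,AB\rangle=\langle A^2,B^2\rangle$. The sets $S_{\bar\alpha}$ and $S_\beta$ are closed and meet only in $1$. Hence

$$\langle A^2,B^2\rangle=\langle A^2,1\rangle\langle B^2,1\rangle=\langle A,A\rangle\langle B,B\rangle .$$

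This proves the inequality for $p$.

For the same reason, if $X,X'\in S_{\bar\alpha}$ and $Y,Y'\in S_\beta$, then

$$\langle XY,X'Y'\rangle=\langle\overline{X'}X,Y'\bar Y\rangle=\delta_{X,X'}\delta_{Y,Y'}.$$

Thus $w(AB)=w(A)w(B)$. If $S_\rho$ is closed, then (3.2) and $\alpha\bar\alpha\subset\rho\bar\rho$ give

$$
w(A)w(B)\le w(\alpha AB\bar\alpha)=w(\alpha\bar\alpha\rho\bar\rho)\le w(\rho\bar\rho\rho\bar\rho)=w(\rho\bar\rho).
$$

So $\kappa(\bar\alpha)\kappa(\beta)\le\kappa(\rho)$, and $\kappa(\bar\alpha)=\kappa(\alpha)$ by (4.2). $\blacksquare$

### Proof of the equivalences in Theorem 1

By Theorem 2(a) and (4.2), $N\subset M$ has depth at most 3 and $\kappa(\bar\rho)=\kappa(\rho)<3/2$. In particular, $M\subset M_1$ also satisfies the hypothesis.

(1)⇒(2). Proposition 6(b) gives $\kappa(\bar\alpha)<3/2$. By Theorem 2(a), applied to $\bar\alpha$, the inclusion $N\subset K$ has depth at most 3. The same argument for $M\subset K_1\subset M_1$ shows that $M\subset K_1$, and hence $K\subset M$, has depth at most 3.

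(2)⇒(1) is Proposition 6(a).

(2)⇒(4) is Proposition 6(c). Next, (4)⇒(3) holds because $\kappa\ge1$, and (3)⇒(2) is Theorem 2(a).

Now let $p(N\subset M)>3/4$. Then $\kappa(N\subset M)<3/2$ by Theorem 2(b). The implication (2)⇒(6) is Proposition 6(c). Next, (6)⇒(5) holds because $p\le1$, and (5)⇒(3) is Theorem 2(b). $\blacksquare$

The chain (5)⇒(3)⇒(2)⇒(1) used no hypothesis on $\kappa(N\subset M)$, as claimed in §1.

### Proof of Theorem 3

Since $N\subset M$ has depth 2, each $X\in S_\rho$ has multiplicity $d(X)$ in $L^2(M)$. Let $z_X$ be its isotypic projection, so that $\operatorname{Tr}(z_X)=d(X)^2$. Let $k_X$ be its multiplicity in $L^2(K)$.

The orthogonal projection of $e_K$ onto the center is $z=\sum_X\frac{k_X}{d(X)}z_X$. Therefore

$$
\Delta(e_K)^2=1-\frac{\operatorname{Tr}(z^2)}{\operatorname{Tr}(e_K)}=1-\frac{\sum_Xk_X^2}{[K:N]}=1-p(N\subset K).
$$

Suppose $\Delta(e_K)<1/2$. Then $p(N\subset K)>3/4$, so $N\subset K$ has depth at most 3 by Theorem 2. By Proposition 6(a), $e_K$ is central. Hence $\Delta(e_K)=0$ and $p(N\subset K)=1$, so $N\subset K$ has depth 2.

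The statements about $\mathcal F(e_K)$ follow by applying this to $M\subset K_1\subset M_1$, since $p(M\subset K_1)=p(K\subset M)$. $\blacksquare$

## 6. The lattice of normal intermediate subfactors

We prove the last assertion of Theorem 1. For an intermediate subfactor $P$, write $\rho_P={}_NL^2(P)_P$, and abbreviate its invariants to $S_P$, $t_P$, $\kappa_P$. Note that $t_P$ increases with $P$.

Let $K$ and $L$ be normal, and put $J=K\vee L$. Since $J_1=K_1\cap L_1$, the projection $e_{J_1}=e_{K_1}\wedge e_{L_1}$ is central. Steps 1–3 show that $e_J$ is central.

**Step 1: each of $KL$ and $LK$ spans a dense subspace of $L^2(J)$.**

Up to a scalar and the order of the factors, $\mathcal F$ carries the convolution $x*y=m(x\otimes y)m^*$ to the ordinary product. Since $\mathcal F(e_K)$ is central, $e_K*e_L=e_L*e_K$.

The closures of the ranges of these two operators are the closed spans of $KL$ and $LK$. This common subspace of $L^2(J)$ contains $1$ and is invariant under left multiplication by both $K$ and $L$. So it equals $L^2(J)$.

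**Step 2: $S_J=S_KS_L=S_LS_K$, and this set is closed.**

By Step 1, $S_J\subset S_KS_L\cap S_LS_K$. By condition (3) of Theorem 1 and (4.3), we have $t_J>1/2$ on $S_K\cup S_L$. Proposition 5(a) then gives $S_KS_L\cup S_LS_K\subset S_J$. So the three sets are equal. Since $S_K$ and $S_L$ are closed, so is $S_J$.

**Step 3: $e_J$ is central.**

Put $Q=M_{S_J}$. Then $J\subset Q$ and $e_Q$ is central, so it suffices to prove $Q=J$.

For $P\in\{K,L,J\}$, define an element of the real fusion algebra by

$$h_P=w(S_P)^{-1}\sum_{X\in S_P}d(X)X .$$

Frobenius reciprocity gives $Xh_P=h_PX=d(X)h_P$ for $X\in S_P$. So $h_P$ is a self-conjugate idempotent of dimension 1.

Consider the map $W\mapsto h_KWh_L$ on the span of $S_J$. Its matrix is nonnegative and symmetric. Its column at $1$ is strictly positive by Step 2, so the matrix is irreducible. It fixes the positive vectors $h_Kh_L$ and $h_J$, both of dimension 1. By the Perron–Frobenius theorem, $h_Kh_L=h_J$.

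Extend $\langle\cdot,\cdot\rangle$ bilinearly. For any intermediate subfactor $P\supset K$, centrality of $e_K$ gives

$$
\langle h_K\rho_P,\rho_P\rangle=\frac{1}{w(S_K)}\sum_{X\in S_K}d(X)\langle X,L^2(P)\rangle=\frac{[K:N]}{w(S_K)}=\frac1{\kappa_K}.
$$

The same holds for $L$. Since all coefficients are nonnegative,

$$
\frac{[J:N]}{w(S_J)}=\langle h_Kh_L\rho_J,\rho_J\rangle
\ge\langle h_K\rho_J,\rho_J\rangle\langle h_L\rho_J,\rho_J\rangle=\frac1{\kappa_K\kappa_L}.
$$

On the other hand, $h_K-h_J$ is a self-conjugate idempotent, so $\langle(h_K-h_J)\rho_Q,\rho_Q\rangle\ge0$. Hence

$$
\frac{[Q:N]}{w(S_J)}=\langle h_J\rho_Q,\rho_Q\rangle\le\langle h_K\rho_Q,\rho_Q\rangle=\frac1{\kappa_K}.
$$

Thus $[Q:J]\le\kappa_L<2$. A proper inclusion has index at least 2 [J], so $Q=J$. This proves that $K\vee L$ is normal.

**Step 4: meets and modularity.**

Apply the result for joins to $M\subset M_1$. It shows that $K_1\vee L_1=(K\cap L)_1$ is normal, so $K\cap L$ is normal.

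Finally, let $K,L,P$ be normal with $K\subset P$, and let $x\in(K\vee L)\cap P$. By Step 1, $x$ is an $L^2$-limit of sums $\sum k_il_i$ with $k_i\in K$ and $l_i\in L$. Apply $e_P$ and use $e_Pe_L=e_{P\cap L}$. Then $x$ is a limit of sums $\sum k_iE_{P\cap L}(l_i)$, so $x\in K\vee(L\cap P)$. The reverse inclusion is trivial, and the modular law follows. $\blacksquare$

In particular, when $\kappa(N\subset M)<3/2$, all maximal chains of normal intermediate subfactors have the same length.

## 7. Examples and sharpness

Let a countable group act outerly on the hyperfinite II$_1$ factor $R$, and let $H,H'$ be finite subgroups with trivial intersection. By Bisch and Haagerup [BH], $R^H\subset R\rtimes H'$ is irreducible, and it has finite depth exactly when $H$ and $H'$ generate a finite group. Formula (5.3) with $K=R$ gives

$$
p(R^H\subset R\rtimes H')=\frac{|HH'\cap H'H|}{|H|\,|H'|}.
$$

Note also that $p$ and $\kappa$ are multiplicative under tensor products.

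**Example 1: inclusions covered by Theorem 1 that do not have depth 2.** Let $H$ and $H'$ be the stabilizers of $0$ and $1$ in the affine group of $\mathbb F_q$, with $q\ge4$. Then $HH'=\{g:g(1)\ne0\}$ and $H'H=\{g:g(0)\ne1\}$. Their intersection has $q^2-3q+3$ elements, so

$$p=1-\frac{q-2}{(q-1)^2}\in\left(\tfrac34,1\right).$$

The intermediate subfactor $R$ is normal.

Let $H_0\subset H'$ be a subgroup of order $k$, with $1<k<q-1$. The set $HH_0\cap H_0H$ consists of those $g$ for which $g(0)$ and $g^{-1}(0)$ lie in the $H_0$-orbit of $0$. It has $q-1+(k-1)^2$ elements. Since $q-1\ge2k$,

$$p(R^H\subset R\rtimes H_0)=\frac{q-1+(k-1)^2}{(q-1)k}\le\frac{1+k^{-2}}2\le\frac58 .$$

So $R\rtimes H_0$ is not normal, by Theorem 1.

For $q=7$, the tensor square of $R^H\subset R\rtimes H'$ has $p=(31/36)^2<3/4$, while $\kappa\le(31/26)^2<3/2$ by Theorem 2(b). So the hypothesis $\kappa<3/2$ is strictly weaker than $p>3/4$. Non-integer indices also occur: the $A_4$ subfactor has $p=3-\sqrt5>3/4$.

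**Example 2: Theorem 2 is sharp.** Let $H$ and $H'$ have order 2 and generate the infinite dihedral group. The inclusion has infinite depth and $p=3/4$. By Theorem 2(a) and (b), it has $\kappa=3/2$.

**Example 3: Theorem 3 is sharp.** Let $D$ be the dihedral group of order 8, and let $s$ be a noncentral involution. Take

$$N=R^D\subset K=R^{\langle s\rangle}\subset M=R .$$

Then $N\subset M$ has depth 2. The bimodule ${}_NL^2(K)_N$ decomposes like the permutation representation on $D/\langle s\rangle$, into three inequivalent irreducibles of dimensions $1,1,2$. Thus $p(N\subset K)=3/4$, $\kappa(N\subset K)=3/2$ and $\Delta(e_K)=1/2$. In particular, $K$ is not normal.

**Example 4: Theorem 1 fails in both directions at the boundary.** Both inclusions below have $\kappa=3/2$ and $p=3/4$.

First, tensor the inclusion $N_0\subset M_0$ of Example 2 with an index 2 inclusion $P\subset Q$. The intermediate subfactor $M_0\otimes P$ is normal [T, Proposition 3.7], but conditions (2), (3) and (5) fail.

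Second, tensor the chain $R^H\subset R\subset R\rtimes H'$ of Example 2 term by term with the chain of Example 3. Conditions (4) and (6) hold with equality. But the Jones projection of the middle term is not central, so that term is not normal.

## References

[B] D. Bisch, *Bimodules, higher relative commutants and the fusion algebra associated to a subfactor*, Fields Inst. Commun. 13 (1997).

[BH] D. Bisch and U. Haagerup, *Composition of subfactors: new examples of infinite depth subfactors*, Ann. Sci. École Norm. Sup. 29 (1996).

[BK] R. Boltje and B. Külshammer, *On the depth 2 condition for group algebra and Hopf algebra extensions*, J. Algebra 323 (2010).

[EK] D. Evans and Y. Kawahigashi, *Quantum Symmetries on Operator Algebras*, Oxford University Press, 1998.

[F] G. A. Freiman, *Groups and the inverse problems of additive number theory* (Russian), Kalinin. Gos. Univ., 1973.

[ILP] M. Izumi, R. Longo and S. Popa, *A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras*, J. Funct. Anal. 155 (1998).

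[J] V. F. R. Jones, *Index for subfactors*, Invent. Math. 72 (1983).

[JLW] C. Jiang, Z. Liu and J. Wu, *Block maps and Fourier analysis*, arXiv:1706.03551.

[LR] R. Longo and J. E. Roberts, *A theory of dimension*, K-Theory 11 (1997).

[Na] S. Natale, *Jordan–Hölder theorem for finite dimensional Hopf algebras*, Proc. Amer. Math. Soc. 143 (2015).

[NV] D. Nikshych and L. Vainerman, *A Galois correspondence for II$_1$ factors and quantum groupoids*, J. Funct. Anal. 178 (2000).

[T] T. Teruya, *Normal intermediate subfactors*, arXiv:funct-an/9610002. Theorem numbers refer to this version.

[Ta] T. Tao, *Noncommutative sets of small doubling*, European J. Combin. 34 (2013).
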